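\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\dimH}{\dim_{\mathcal H}}
\newcommand{\rc}{\rho_{\vec c}}
\newcommand{\nc}{\nu_{\vec c}}
\newcommand{\hp}{h_f^{(p)}}
\newcommand{\hmax}{h_{\max}^{(p)}}
\newcommand{\Sp}{\mathscr{D}_f^{(p)}}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}

\title{A short route to the $p$-spectrum of wavelet series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $p$-spectrum of a function records the Hausdorff dimensions of the level sets of its pointwise $L^p$ regularity. Esser, Lambert and Vedel bounded it in terms of the histograms of the wavelet coefficients. They also determined it for Random Wavelet Series and, at non-negative regularities, for prevalent functions of $S^\nu$ spaces. We give short proofs of these three theorems. The upper bound is a maximum of two terms: we show that one comes from the subadditivity of $t\mapsto t^\theta$ and the other from Jensen's inequality. The random and prevalent results then follow from one Chernoff estimate and an explicit measure on binary expansions, without any mass transference principle.
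\end{abstract}

\noindent{\bf Keywords:} Multifractal analysis, $p$-exponent, Random Wavelet Series, Large deviation spectrum, Prevalence

\medskip
\noindent{\bf Mathematics Subject Classification:} 42C40, 28A80, 26A16, 60G17

\section{Introduction}

Multifractal analysis asks how large the set of points is at which a function has a given regularity. When the function is unbounded, H\"older exponents are not available, and one uses the $L^p$ exponents of Calder\'on and Zygmund \cite{CZ}, which may be negative. All functions below are one-periodic.

\begin{defi}
Let $p\geq1$ and $f\in L^p_{\rm loc}$. The \emph{$p$-exponent} $\hp(x)$ is the supremum of the $\alpha\geq-1/p$ for which some polynomial $P$ of degree less than $\alpha$ satisfies
\[
\Big(\frac1r\int_{x-r}^{x+r}|f-P|^p\Big)^{1/p}=O(r^\alpha)\qquad(r\to0).
\]
The \emph{$p$-spectrum} is $\Sp(h)=\dimH\{x:\hp(x)=h\}$, and its \emph{support} is the set of values taken by $\hp$.
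\end{defi}

Wavelets extend this definition to $0<p<1$, see Section~\ref{secWav}. They also provide statistics from which one hopes to read the spectrum. Let $\Lambda_j$ be the set of dyadic subintervals of $[0,1)$ of scale $j$, that is, of length $2^{-j}$. Let $\vec c=(c_\lambda)$ be the sequence of $L^\infty$-normalized wavelet coefficients of $f$.

\begin{defi}\label{defProf}
For $\lambda$ of scale $j\geq1$, the \emph{order} $\alpha_\lambda\in(-\infty,+\infty]$ is defined by $|c_\lambda|=|\lambda|^{\alpha_\lambda}$. For $I\subseteq\R$, let $N_j(I)=\#\{\lambda\in\Lambda_j:\alpha_\lambda\in I\}$, and abbreviate $N_j((-\infty,a])$ to $N_j(a)$. The \emph{wavelet density} and the \emph{wavelet profile} are
\[
\rc(\alpha)=\lim_{\varepsilon\to0^+}\limsup_{j\to\infty}\frac{\log_2N_j([\alpha-\varepsilon,\alpha+\varepsilon])}{j},
\qquad
\nc(\alpha)=\lim_{\varepsilon\to0^+}\limsup_{j\to\infty}\frac{\log_2N_j(\alpha+\varepsilon)}{j}.
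\]
\end{defi}

In the H\"older setting, Aubry and Jaffard \cite{AJ} bounded the spectrum of a uniformly H\"older function by $h\sup_{0<\alpha\leq h}\rc(\alpha)/\alpha$, and proved this bound sharp for Random Wavelet Series. Aubry, Bastin and Dispa \cite{ABD} showed that it is attained by a prevalent subset of $S^\nu$. For finite $p$, the lacunary series of \cite{JLac} were treated first, see \cite{AJLMW}. The general case is due to Esser, Lambert and Vedel \cite{ELV}, whose three main theorems we now state. Set
\[
\eta_f(p)=\liminf_{j\to\infty}\frac{-1}{j}\log_2\sum_{\lambda\in\Lambda_j}|\lambda|\,|c_\lambda|^p,
\qquad p_0(f)=\sup\{p>0:\eta_f(p)>0\},
\]
and, leaving the dependence on $f$ and $p$ implicit,
\[
D(h)=\Big(h+\frac1p\Big)\sup_{-1/p<\alpha\leq h}\frac{\rc(\alpha)}{\alpha+\frac1p},
\qquad
\widetilde D(h)=\sup_{h\leq\alpha<0}\Big(1+\frac{(\rc(\alpha)-1)h}{\alpha}\Big).
\]
By convention, $D(-1/p)=-\infty$, and $\widetilde D(h)=-\infty$ for $h\geq0$. The first theorem is deterministic and is the core of the theory.

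\begin{thm}[{\cite[Theorem 1.4]{ELV}}]\label{thmSup}
For every $0<p<p_0(f)$ and every real $h\geq-1/p$,
\[
\Sp(h)\leq\dimH\{x:\hp(x)\leq h\}\leq\min\big(\max(D(h),\widetilde D(h)),1\big).
\]
\end{thm}

Let $\hmax=\inf\{h\geq0:D(h)=1\}$. The identity $\Sp=D$ on $[-1/p,\hmax]$ is called the \emph{$p$-large deviation wavelet formalism}. The second theorem asserts it for series with independent coefficients, identically distributed within each scale. The quantities $\bm\rho$ and $h_{\min}$, and the standing assumptions on these series, are recalled in Section~\ref{secRWS}.

\begin{thm}[{\cite[Theorem 1.6]{ELV}}]\label{thmRWS}
Let $f$ be a Random Wavelet Series. With probability one, the following holds for all $0<p<\inf_{\alpha<0}\frac{\bm\rho(\alpha)-1}{\alpha}$: the spectrum $\Sp$ has support $[h_{\min},\hmax]$ and equals $D$ on $[-1/p,\hmax]$.
\end{thm}

The third theorem concerns generic functions whose profile is bounded by a given $\nu$. Its setting is described in Section~\ref{secSnu}.

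\begin{thm}[{\cite[Theorem 1.7]{ELV}}]\label{thmPrev}
There is a prevalent set of $f\in S^\nu$ such that, for all $0<p<p_\nu$, the support of $\Sp$ meets $[0,+\infty)$ in $[\max(0,h_{\min}),\hmax]$, and $\Sp=D$ on $[0,\hmax]$.
\end{thm}

The only earlier proofs known to us are those of \cite{ELV}. There, each $p$-leader is assigned a dominant scale and a dominant order. Both are discretized, and common values are extracted by repeated use of the pigeonhole principle. The random upper bound reopens this argument, and the lower bound uses a general mass transference principle with gauge functions.

We never select a dominant scale or order. We cut the coefficients into three classes, and compare the $p$-leaders of each class with a single summable family of weights.
\begin{itemize}
\item For orders up to about $h$, the weights are $(|\lambda||c_\lambda|^p)^\theta$ with $\theta<1$. Subadditivity gives $D(h)$.
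\item For orders between $h$ and $0$, the weights are $|\lambda||c_\lambda|^q$ with $q>p$. Jensen's inequality gives $\widetilde D(h)$.
\item The remaining coefficients are too small to matter.
\end{itemize}
For a Random Wavelet Series, one concentration estimate, which does not involve $p$, shows that the coefficients are equidistributed. Its upper half makes the second class negligible. Its lower half lets us write down a measure carried by the desired level set.

The tools themselves are classical. Sorting coefficients by order goes back to \cite{AJ}, and thresholding at $2^{-hj}$ was used by Seuret \cite{Seuret}. Our two inequalities are those behind the usual Besov embeddings; see \cite{JFP} for their role in multifractal analysis. The spreading property of Definition~\ref{defSpread} is modelled on a lemma of \cite{ELV}, itself adapted from \cite{EV}. The Cantor construction is of the type used by Eggleston \cite{Egg}, and discarding sets of smaller dimension to reach an exact level set is standard, see \cite{JLac}. The random perturbation with symmetric signs in Section~\ref{secPrev} follows \cite{ABD,ELV}. No result of \cite{ELV} is used. We do not revisit its counterexample or its computation of scaling functions.

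Section~\ref{secNot} fixes the notation. Theorems~\ref{thmSup}, \ref{thmRWS} and~\ref{thmPrev} are proved in Sections~\ref{secSup}, \ref{secRand} and~\ref{secPrev} respectively. We use the conventions $\sup\emptyset=\dimH\emptyset=\log0=-\infty$ and $\inf\emptyset=+\infty$. In particular, a set of negative dimension is empty.

\section{Notations and definitions}\label{secNot}

\subsection{Wavelets and leaders}\label{secWav}

Fix a periodized orthonormal wavelet basis generated by a Schwartz function, and write $f=\sum_\lambda c_\lambda\psi_\lambda$ in the $L^\infty$ normalization. Every $f$ considered is at least a periodic distribution. Its coefficients are therefore $O(|\lambda|^{-C})$ for some $C$, so \emph{the orders $\alpha_\lambda$ are bounded below}. The functions $\rc$ and $\nc$ take values in $\{-\infty\}\cup[0,1]$, and $\nc$ is non-decreasing and right-continuous.

Let $\lambda_j(x)$ be the interval of $\Lambda_j$ containing $x$, and let $3\lambda$ be the union of $\lambda$ and its two neighbours modulo $1$. For $p>0$, $A\subseteq\R$ and $\lambda\in\Lambda_j$ with $j\geq2$, set
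\[
L_\lambda(A)=\sup_{J\geq j}\ \frac1{|\lambda|}\sum_{\substack{\lambda'\in\Lambda_J,\ \lambda'\subseteq3\lambda\\ \alpha_{\lambda'}\in A}}|\lambda'|\,|c_{\lambda'}|^p,
\qquad
H_A(x)=\liminf_{j\to\infty}\frac{\log L_{\lambda_j(x)}(A)}{p\log2^{-j}}.
\]
Thus $L_\lambda(\R)^{1/p}$ is the \emph{$p$-leader} of $\lambda$, and $H_A$ is the exponent obtained by keeping only the orders in $A$. We use the following standard characterization. As in \cite{ELV}, it is taken as the definition of $\hp$ when $p<1$.

\begin{prop}[\cite{JM,pexp,LN}]
If $p\geq1$ and $\eta_f(p)>0$, then $\hp(x)=H_\R(x)$ for every $x$.
\end{prop}

Since $L_\lambda(A\cup B)$ lies between $\max(L_\lambda(A),L_\lambda(B))$ and twice this number, $H_{A\cup B}=\min(H_A,H_B)$. Moreover, if $t\geq0$ then $L_\lambda((t,+\infty))\leq3|\lambda|^{tp}$, so $H_{(t,+\infty)}\geq t$. Taking $t=\max(k,0)$, we get
\begin{equation}\label{split}
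\{\hp\leq h\}\subseteq\{H_{(-\infty,k]}\leq h\}\cup\{H_{(k,0]}\leq h\}\qquad\text{whenever }k>h.
\end{equation}
The last set is empty if $k\geq0$.

\subsection{Hausdorff dimension}

We use two elementary facts, see \cite{Falc}. If a measure $\mu$ satisfies $\mu(U)\leq C|U|^t$ for all intervals $U$, then every set of dimension less than $t$ is $\mu$-null. The other fact is the usual covering bound, in the following form. Given weights $w_\lambda\geq0$ and $\lambda\in\Lambda_j$, let $w(3\lambda)$ be the sum of the $w_{\lambda'}$ over all $\lambda'\subseteq3\lambda$ of scale at least $j$.

\begin{lemma}\label{lmCover}
If $\sum_\lambda w_\lambda<\infty$, then for every $d\in\R$,
\[
\dimH\Big\{x:\liminf_{j\to\infty}\frac{\log w(3\lambda_j(x))}{\log2^{-j}}\leq d\Big\}\leq d.
\]
\end{lemma}

\begin{proof}
Let $t>d$. At most $3\cdot2^{tj}\sum w_\lambda$ intervals $\lambda\in\Lambda_j$ satisfy $w(3\lambda)\geq2^{-tj}$, and each point of the set lies in such an interval for infinitely many $j$. If $t<0$, the set is therefore empty. Otherwise, its $t'$-dimensional Hausdorff measure vanishes for every $t'>t$.
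\end{proof}

\section{Upper bound for the $p$-spectrum}\label{secSup}

\subsection{From large deviations to summable weights}

The wavelet density enters the proof through the next lemma.

\begin{lemma}\label{lmSum}
Let $K$ be a closed interval that is bounded above, and let $\varphi$ be an affine function with $\rc<\varphi$ on $K$. Then, for some $\varepsilon>0$,
\[
\sum_{\lambda\,:\,\operatorname{dist}(\alpha_\lambda,K)\leq\varepsilon}|\lambda|^{\varphi(\alpha_\lambda)-\varepsilon}<\infty.
\]
\end{lemma}

\begin{proof}
The orders being bounded below, we may assume that $K$ is compact. Each $\alpha\in K$ has an open neighbourhood $U$ for which there are $b\in\R$ and $\delta>0$ with $\varphi\geq b+2\delta$ on $U$ and $N_j(U)\leq2^{bj}$ for large $j$. For $\varepsilon\leq\delta$, the terms of scale $j$ with $\alpha_\lambda\in U$ then add up to at most $2^{-\delta j}$. Finitely many such $U$ cover a neighbourhood of $K$.
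\end{proof}

\begin{cor}\label{corBasic}
\begin{enumerate}
\item[(i)] For every $\alpha$, one has $\nc(\alpha)=\sup_{\alpha'\leq\alpha}\rc(\alpha')$.
\item[(ii)] If $\rc(\alpha)<1+\alpha p$ for all $\alpha\leq0$, then $\eta_f(p)>0$.
\end{enumerate}
\end{cor}

\begin{proof}
In (i), the inequality $\geq$ is clear. For the converse, take $K=(-\infty,\alpha]$ and for $\varphi$ any constant larger than the supremum. For (ii), take $K=(-\infty,0]$ and $\varphi(\alpha)=1+\alpha p$. The orders $\alpha_\lambda\leq\varepsilon$ contribute $O(2^{-\varepsilon j})$ to $\sum_{\lambda\in\Lambda_j}|\lambda||c_\lambda|^p$, and the others contribute at most $2^{-\varepsilon pj}$.
\end{proof}

Conversely, suppose that $\eta_f(p)>0$ and fix $0<\eta<\eta_f(p)$. For large $j$ we have $\sum_{\lambda\in\Lambda_j}|\lambda||c_\lambda|^p\leq2^{-\eta j}$. This gives $L_\lambda(\R)\leq|\lambda|^{\eta-1}$ at large scales, so $\hp>-1/p$ everywhere. It also gives, for large $j$ and all $a\in\R$,
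\begin{equation}\label{markov}
N_j(a)\leq2^{(1+ap-\eta)j},\qquad\text{hence}\qquad\rc(a)\leq\nc(a)\leq1+ap-\eta.
\end{equation}
In particular, $\rc(0)<1$ and $\rc=-\infty$ on $(-\infty,-1/p]$. Inserting \eqref{markov} in the definitions of $D$ and $\widetilde D$ yields
\begin{equation}\label{room}
\max(D(h),\widetilde D(h))\leq1+hp-\eta<1+hp.
\end{equation}

\subsection{Proof of Theorem~\ref{thmSup}}

In the next two propositions, $\eta_f(p)>0$ and $h>-1/p$. Each of them handles one of the sets on the right of \eqref{split}.

\begin{prop}\label{propLarge}
For every $d>D(h)$, there is $k>h$ such that $\dimH\{H_{(-\infty,k]}\leq h\}\leq d$.
\end{prop}

\begin{proof}
If $D(h)=-\infty$, apply Lemma~\ref{lmSum} with $K=(-\infty,h]$ and $\varphi=0$. For some $k>h$, only finitely many $\lambda$ have $\alpha_\lambda\leq k$, so the set is empty.

Otherwise $D(h)\geq0$, and by \eqref{room} we may assume that $\theta=d/(1+hp)$ lies in $(0,1)$. The inequality $d>D(h)$ gives $\rc(\alpha)<\theta(1+\alpha p)$ for all $\alpha\leq h$. By Lemma~\ref{lmSum}, there is $k>h$ such that the weights
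\[
w_\lambda=\big(|\lambda|\,|c_\lambda|^p\big)^\theta\,\mathbf 1_{\{\alpha_\lambda\leq k\}}
\]
are summable. Since $t\mapsto t^\theta$ is subadditive,
\[
\big(|\lambda|\,L_\lambda((-\infty,k])\big)^\theta\leq w(3\lambda).
\]
If $H_{(-\infty,k]}(x)\leq h$, the lower limit in Lemma~\ref{lmCover} is thus at most $\theta(1+hp)=d$, and that lemma concludes.
\end{proof}

\begin{prop}\label{propInter}
If $h<0$, then $\dimH\{H_{[h,0]}\leq h\}\leq\widetilde D(h)$.
\end{prop}

\begin{proof}
Using \eqref{room}, let $\widetilde D(h)<d<1+hp$, and write $d=1+hq$, so that $q>p$. The inequality $d>\widetilde D(h)$ gives $\rc(\alpha)<1+\alpha q$ on $[h,0)$. This also holds at $\alpha=0$, since $\rc(0)<1$. By Lemma~\ref{lmSum}, the weights
\[
w_\lambda=|\lambda|\,|c_\lambda|^q\,\mathbf 1_{\{h\leq\alpha_\lambda\leq0\}}
\]
are summable. At each scale $J$, the numbers $|\lambda'|/(3|\lambda|)$ with $\lambda'\subseteq3\lambda$ add up to $1$. Jensen's inequality therefore gives
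\[
\Big(\frac{L_\lambda([h,0])}{3}\Big)^{q/p}\leq\frac{w(3\lambda)}{3|\lambda|}.
\]
If $H_{[h,0]}(x)\leq h$, the lower limit in Lemma~\ref{lmCover} is thus at most $1+hq=d$. Apply that lemma and let $d$ decrease to $\widetilde D(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSup}]
By Jensen's inequality, $\eta_f(p)/p$ is non-increasing in $p$, so $p<p_0(f)$ implies $\eta_f(p)>0$. For $h=-1/p$, the set $\{\hp\leq h\}$ is empty. For $h>-1/p$, take $d>D(h)$ and use \eqref{split} with the $k$ of Proposition~\ref{propLarge}. The first set on the right has dimension at most $d$. The second is empty if $h\geq0$. If $h<0$, it lies in $\{H_{[h,0]}\leq h\}$ and has dimension at most $\widetilde D(h)$. Let $d$ decrease to $D(h)$. The bound by $1$ is trivial.
\end{proof}

\section{The $p$-spectrum of Random Wavelet Series}\label{secRand}

\subsection{Random Wavelet Series}\label{secRWS}

A \emph{Random Wavelet Series} is a random periodic distribution whose wavelet coefficients are independent and, at each scale, identically distributed in modulus. Put $M_j(I)=\E N_j(I)$. Define $\bm\rho$ and $\bm\nu$ as in Definition~\ref{defProf}, with $M_j$ in place of $N_j$, and let
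\[
W=\Big\{\alpha\in\R:\sum_jM_j([\alpha-\varepsilon,\alpha+\varepsilon])=\infty\text{ for all }\varepsilon>0\Big\},\qquad h_{\min}=\inf W.
\]
The standing assumptions of \cite{ELV} are that $\bm\rho$ is positive somewhere, that $\bm\rho(0)<1$, and that $\bm\nu>0$ on $(h_{\min},+\infty)$.

\begin{rem}
That the series defines a distribution is implicit in \cite{ELV}, and it cannot be read from $\bm\rho$. Indeed, giving the value $2^{j^2}$ to each coefficient of scale $j$ with probability $2^{-j}$ does not affect $\bm\rho$, but leaves no $f$ to analyse.
\end{rem}

For $\lambda$ of scale at most $J$, let $N_J(I,\lambda)$ be the number of $\lambda'\in\Lambda_J$ with $\lambda'\subseteq\lambda$ and $\alpha_{\lambda'}\in I$. We write $N_J(a,\lambda)$ when $I=(-\infty,a]$. A \emph{rational interval} is a set $[a,b]$ or $(-\infty,b]$ with $a,b\in\mathbb Q$. The next lemma is the only concentration estimate we need.

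\begin{lemma}\label{lmChernoff}
Let the $c_\lambda$ be independent, with arbitrary laws. Almost surely, for every rational interval $I$, all large $J$ and all $\lambda$ of scale at most $J$,
\[
\tfrac12\,\E N_J(I,\lambda)-J\leq N_J(I,\lambda)\leq2\,\E N_J(I,\lambda)+J.
\]
\end{lemma}

\begin{proof}
The variable $N=N_J(I,\lambda)$ is a sum of independent Bernoulli variables, so $\E e^{tN}\leq\exp((e^t-1)\E N)$. Take $t=\pm1$, and note that $e-1<2$ and $1-e^{-1}>\frac12$. By Markov's inequality, each of the two bounds fails with probability at most $e^{-J}$. There are fewer than $2^{J+1}$ intervals $\lambda$, so the Borel--Cantelli lemma applies for each of the countably many $I$.
\end{proof}

The first two items below are essentially in \cite{AJ}. We include their short proof.

\begin{prop}\label{propRWS}
A Random Wavelet Series almost surely has the following properties.
\begin{enumerate}
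\item[(i)] $\rc=\bm\rho$ on $W$, and $\rc=-\infty$ outside $W$.
\item[(ii)] $h_{\min}$ is finite, $\nc=-\infty$ on $(-\infty,h_{\min})$, and $\nc>0$ on $(h_{\min},+\infty)$.
\item[(iii)] For every rational $a$, all large $J$ and all $\lambda$ of scale at most $J$,
\begin{equation}\label{equi}
\tfrac14|\lambda|N_J(a)-2J\leq N_J(a,\lambda)\leq4|\lambda|N_J(a)+5J.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Here $\E N_J(I,\lambda)=|\lambda|M_J(I)$. Lemma~\ref{lmChernoff} for $[0,1)$ reads $\frac12M_J(I)-J\leq N_J(I)\leq2M_J(I)+J$. Combining this with the same lemma for $\lambda$ gives (iii). It also gives $\max(\rc,0)=\max(\bm\rho,0)$ and $\max(\nc,0)=\max(\bm\nu,0)$.

By the two Borel--Cantelli lemmas, almost surely, a rational interval $I$ contains $\alpha_\lambda$ for infinitely many $\lambda$ if and only if $\sum_jM_j(I)=\infty$. Hence $\rc\geq0$ on $W$ and $\rc=-\infty$ elsewhere. Since $\bm\rho\geq0$ on $W$, this proves (i). The set $W$ is non-empty because $\bm\rho$ is positive somewhere, and it is bounded below because the orders are. Now (ii) follows from Corollary~\ref{corBasic}(i) and the assumption on $\bm\nu$.
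\end{proof}

\subsection{Proof of Theorem~\ref{thmRWS}}

The rest of the argument is deterministic. We first show that the upper bound in \eqref{equi} eliminates the term $\widetilde D$.

\begin{lemma}\label{lmNoCluster}
If $\eta_f(p)>0$ and \eqref{equi} holds, then $\dimH\{\hp\leq h\}\leq D(h)$ for all $h\geq-1/p$.
\end{lemma}

\begin{proof}
By \eqref{split} and Proposition~\ref{propLarge}, it suffices to show that $H_{[k,0]}\geq k$ everywhere when $-1/p<k<0$. Take $\eta$ as in \eqref{markov}. Cover $[k,0]$ by finitely many intervals $I=[a,b]$ with $a\geq k$, $b$ rational and $b-a\leq\eta/p$.

Let $\lambda\in\Lambda_j$ with $j$ large, and let $J\geq j$. By \eqref{equi} and \eqref{markov} at $b$, the set $3\lambda$ contains at most $12\cdot2^{(1+ap)J-j}+15J$ intervals of scale $J$ with order in $I$. Each contributes at most $2^{j-(1+ap)J}$ to the sum defining $L_\lambda(I)$. As $1+kp>0$, we get for large $j$
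\[
L_\lambda(I)\leq12+15\sup_{J\geq j}J\,2^{j-(1+kp)J}=12+15j\,2^{-kpj}.
\]
Since $k<0$, this gives $H_I\geq k$ for each $I$.
\end{proof}

The lower bound needs only the following property, which will serve again in Section~\ref{secPrev}.

\begin{defi}\label{defSpread}
The sequence $\vec c$ is \emph{well spread} if:
\begin{enumerate}
\item[(a)] for some $h_{\min}\in\R$, one has $\nc=-\infty$ on $(-\infty,h_{\min})$ and $\nc>0$ on $(h_{\min},+\infty)$;
\item[(b)] whenever $\alpha<a$ and $0<r<\nc(\alpha)$, there are infinitely many $J$ such that every dyadic interval $\lambda$ of scale $\lfloor rJ\rfloor$ contains some $\lambda^*\in\Lambda_J$ of order at most $a$.
\end{enumerate}
\end{defi}

Assume (a) and $\eta_f(p)>0$. Then $\nc(h_{\min})\geq0$ by right-continuity, and $h_{\min}>-1/p$ by \eqref{markov}. By Corollary~\ref{corBasic}(i),
\[
D(h)=(1+hp)\sup_{-1/p<\alpha\leq h}\frac{\nc(\alpha)}{1+\alpha p}.
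\]
The supremum is non-decreasing in $h$, and it is positive for $h>h_{\min}$. Hence
\begin{equation}\label{strict}
D=-\infty\text{ on }[-1/p,h_{\min}),\qquad D\text{ is non-negative and strictly increasing on }[h_{\min},+\infty).
\end{equation}
On $[h_{\min},+\infty)$, the function $\nc(\alpha)/(1+\alpha p)$ is upper semicontinuous and tends to $0$ at infinity. It thus attains its maximum $\kappa>0$ at some $\alpha_*$, and $\kappa<1$ by \eqref{markov}. Define $h_*>0$ by $1+h_*p=1/\kappa$. From $\nc(\alpha_*)\leq1$ we get $\alpha_*\leq h_*$, so $D(h_*)=1$. Therefore $\hmax=h_*$, that is,
\begin{equation}\label{hmax}
\hmax>0,\qquad D(\hmax)=1,\qquad1+p\,\hmax=\frac{1+\alpha_*p}{\nc(\alpha_*)}.
\end{equation}

\begin{prop}\label{propLower}
Let $\vec c$ be well spread and $\eta_f(p)>0$.
\begin{enumerate}
\item[(i)] $\hp(x)\leq\hmax$ for every $x$.
\item[(ii)] Let $h\in[h_{\min},\hmax]$. If $\dimH\{\hp\leq h'\}<D(h)$ for all $h'<h$, then $\Sp(h)\geq D(h)$.
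\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\hat\lambda\in\Lambda_i$ contains some $\lambda^*\in\Lambda_J$ of order at most $a$. For $x$ in the closure of $\hat\lambda$ we have $\lambda^*\subseteq3\lambda_i(x)$, so
\begin{equation}\label{single}
L_{\lambda_i(x)}(\R)\geq2^{\,i-(1+ap)J}.
\end{equation}

(i) Let $a>\alpha_*$ and $0<r<\nc(\alpha_*)$. By (b), inequality \eqref{single} holds at every $x$ with $i=\lfloor rJ\rfloor$, for infinitely many $J$. Thus $1+p\,\hp(x)\leq(1+ap)/r$. Let $a\to\alpha_*$ and $r\to\nc(\alpha_*)$, and use \eqref{hmax}.

(ii) Put $s=D(h)\in[0,1]$ and $h_n=h+1/n$. By \eqref{strict}, $D(h+\frac1{2n})>s$. So there is $\alpha_n<h_n$ with $\nc(\alpha_n)\frac{1+h_np}{1+\alpha_np}>s$. We can then choose $a_n\in(\alpha_n,h_n)$ and $r_n\in(0,\nc(\alpha_n))$ such that
\[
s\leq r_n\,\frac{1+h_np}{1+a_np}\leq1,
\]
the second inequality being obtained by decreasing $r_n$ if necessary. Let $J_n$ be one of the scales given by (b) for $(\alpha_n,a_n,r_n)$, and set
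\[
j_n=\lfloor r_nJ_n\rfloor,\qquad i_n=\Big\lceil\frac{1+a_np}{1+h_np}\,J_n\Big\rceil,\qquad\text{so that}\quad j_n\leq i_n\leq J_n.
\]
Put $i_0=0$. Choosing the $J_n$ successively large enough, we ensure that $j_n\geq(s-1/n)\,i_n$ and $j_n>n\,i_{n-1}$. For $\lambda\in\Lambda_{j_n}$, let $\hat\lambda\subseteq\lambda$ be the interval of scale $i_n$ containing $\lambda^*$.

Draw the binary digits of a point $x$ one after the other, as follows. For each $n$, the first $j_n$ digits designate an interval $\lambda\in\Lambda_{j_n}$, and the digits of ranks $j_n+1,\dots,i_n$ are copied from $\hat\lambda$. All other digits are \emph{free}: they are independent fair coin tosses. Let $\mu$ be the law of $x$. By \eqref{single}, $L_{\lambda_{i_n}(x)}(\R)\geq2^{-h_np\,i_n}$ for every $n$. Hence $\mu$ is carried by $\{\hp\leq h\}$.

Let $F(m)$ be the number of free ranks up to $m$. For $j_n\leq m\leq j_{n+1}$, the ratio $F(m)/m$ is smallest at $m=i_n$, so
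\[
\frac{F(m)}m\geq\frac{j_n-i_{n-1}}{i_n}\geq s-\frac2n.
\]
An interval $U$ with $|U|\leq2^{-m}$ meets at most three closed dyadic intervals of scale $m$, so $\mu(U)\leq3\cdot2^{-F(m)}$. Thus $\mu(U)\leq C_t|U|^t$ for every $0\leq t<s$. It follows that all sets of dimension less than $s$ are $\mu$-null; when $s=0$, such sets are empty.

By hypothesis, this applies to each $\{\hp\leq h-1/n\}$. Therefore $\{\hp=h\}$ has full $\mu$-measure, and its dimension is at least $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmRWS}]
Work on the event of Proposition~\ref{propRWS}, which does not depend on $p$. The sequence $\vec c$ is well spread. Indeed, (a) is item (ii) of that proposition. For (b), we may decrease $a$ to make it rational. If $r<r'<\nc(\alpha)$, then $N_J(a)\geq2^{r'J}$ for infinitely many $J$. For the large ones and every $\lambda$ of scale $\lfloor rJ\rfloor$, \eqref{equi} gives $N_J(a,\lambda)\geq\frac14 2^{(r'-r)J}-2J>0$.

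Now let $p$ be in the stated range. Since $\bm\rho(0)<1$, we have $\rc(\alpha)\leq\bm\rho(\alpha)<1+\alpha p$ for all $\alpha\leq0$. So $\eta_f(p)>0$ by Corollary~\ref{corBasic}(ii). Lemma~\ref{lmNoCluster} gives $\Sp\leq D$, and in particular $\hp\geq h_{\min}$ everywhere. Together with \eqref{strict}, it also gives the hypothesis of Proposition~\ref{propLower}(ii). Hence $\Sp=D\geq0$ on $[h_{\min},\hmax]$. By Proposition~\ref{propLower}(i), no larger exponent occurs.
\end{proof}

\section{Prevalent $p$-spectrum in $S^\nu$ spaces}\label{secPrev}

\subsection{Prevalence and $S^\nu$ spaces}\label{secSnu}

Let $\nu:\R\to\{-\infty\}\cup[0,1]$ be non-decreasing and right-continuous, with $h_{\min}=\inf\{\alpha:\nu(\alpha)\geq0\}$ finite. As in \cite{ELV}, assume that $\nu>0$ on $(h_{\min},+\infty)$ and that $\nu(0)<1$, and put
\[
p_\nu=\inf_{h_{\min}\leq\alpha<0}\frac{\nu(\alpha)-1}{\alpha}.
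\]
The space $S^\nu$ consists of the $f$ with $\nc\leq\nu$. It is a separable, completely metrizable topological vector space, on which each coefficient is continuous \cite{ABDJ}. By the Lusin--Souslin theorem \cite[Theorem 15.1]{Kec}, its Borel $\sigma$-algebra is therefore generated by the coefficients. A Borel set $G\subseteq S^\nu$ is \emph{prevalent} \cite{HSY} if there is a random element $X$ of $S^\nu$ such that $\prob(g+X\in G)=1$ for every $g\in S^\nu$.

\subsection{Proof of Theorem~\ref{thmPrev}}

Let $G$ be the Borel set of those $f\in S^\nu$ such that, for every rational $a>h_{\min}$, all large $J$ and all $\lambda$ of scale at most $J$,
\begin{equation}\label{good}
N_J(a,\lambda)\geq\tfrac14|\lambda|\,2^{\nu(a)J}-J.
\end{equation}

\begin{lemma}
The set $G$ is prevalent.
\end{lemma}

\begin{proof}
Let $X$ have independent symmetric coefficients with
\[
\prob\big(|X_\lambda|\geq2^{-aJ}\big)=2^{(\nu(a)-1)J}\qquad(\lambda\in\Lambda_J,\ J\geq1,\ a\in\R).
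\]
Such laws exist because the right-hand side is non-decreasing and right-continuous in $a$; the remaining mass is put at $X_\lambda=0$. Almost surely, $X$ has no order below $h_{\min}$. By the upper bound in Lemma~\ref{lmChernoff} and the right-continuity of $\nu$, it belongs to $S^\nu$ almost surely.

Fix $g\in S^\nu$. Since $\max(|g_\lambda+X_\lambda|,|g_\lambda-X_\lambda|)\geq|X_\lambda|$, symmetry shows that the counts of $g+X$ satisfy $\E N_J(a,\lambda)\geq\frac12|\lambda|2^{\nu(a)J}$. The lower bound in Lemma~\ref{lmChernoff} gives \eqref{good} almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmPrev}]
Let $f\in G$. Taking $\lambda=[0,1)$ in \eqref{good} shows that $\nc=\nu$. Taking $\lambda$ of scale $\lfloor rJ\rfloor$ then shows that $\vec c$ is well spread. For $0<p<p_\nu$, Corollary~\ref{corBasic}(ii) gives $\eta_f(p)>0$. The upper bound proved in Section~\ref{secSup} gives $\Sp\leq D$ on $[0,+\infty)$, and Proposition~\ref{propLower}(i) excludes exponents above $\hmax$.

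It remains to check the hypothesis of Proposition~\ref{propLower}(ii) for $\max(0,h_{\min})\leq h\leq\hmax$. If $h>0$, it is enough to consider $0\leq h'<h$, and the upper bound together with \eqref{strict} gives the claim. If $h=0$, we also need $\widetilde D(h')<D(0)$ for $-1/p<h'<0$. This is clear when $h_{\min}=0$, since then $\widetilde D(h')=-\infty$. When $h_{\min}<0$, we have $0<D(0)<1$ by \eqref{strict} and \eqref{hmax}. For $h'\leq\alpha<0$, the inequalities $\rc(\alpha)\leq D(0)(1+\alpha p)$ and $h'/\alpha\geq1$ give
\[
1+(\rc(\alpha)-1)\frac{h'}{\alpha}\leq1+(D(0)-1)\frac{h'}{\alpha}+D(0)\,h'p\leq D(0)(1+h'p).
\]
Hence $\widetilde D(h')\leq D(0)(1+h'p)<D(0)$, as required.
\end{proof}

\end{document}
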